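# Graph Burning on Planar Graphs in Single-Exponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graph Burning is the problem of covering a graph by $k$ balls of radii $0,1,\dots,k-1$. With parameter $k$, it is W[2]-complete in general and fixed-parameter tractable on planar graphs, where the known algorithms take time $2^{O(k^{3/2}\log k)}n^{O(1)}$. We give a deterministic algorithm for planar graphs that runs in time $2^{k+O(\sqrt{k}\log k)}n^{O(1)}$. The exponent is optimal up to a constant factor, since we show that the Exponential Time Hypothesis excludes time $2^{o(k)}n^{O(1)}$ even on trees. We also show that the problem has no polynomial kernel on trees unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. The algorithm solves the more general problem of covering a planar graph by $k$ balls with prescribed radii at most $r$. Apart from a factor for recording which radii have been used, it takes time $(kr)^{O(\sqrt k)}n^{O(1)}$.

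## 1 Introduction

Graph burning, introduced by Bonato, Janssen, and Roshanbin [5], models the spread of information from several sources. In each round, the fire advances along one edge and one new source is lit. The *burning number* $\mathsf b(G)$ is the number of rounds needed to burn all of $G$. Graph Burning asks whether $\mathsf b(G)\le k$.

The process has an equivalent static description. Let $N_d[v]$ be the *ball* consisting of the vertices at distance at most $d$ from $v$. Then $\mathsf b(G)\le k$ exactly when there are vertices $b_0,\dots,b_{k-1}$ with $\bigcup_i N_i[b_i]=V(G)$. A solution thus involves two kinds of choices: where the balls are placed, and which ball receives which radius. We show that on planar graphs only the second kind costs exponential time in $k$.

### 1.1 Previous work

Graph Burning is NP-complete on trees [2]. Its parameterized study began with Kare and Reddy [15]. Kobayashi and Otachi [17] proved that it is W[2]-complete parameterized by $k$ and that it is unlikely to have a polynomial kernel parameterized by vertex cover number. They also observed that first-order model checking makes it fixed-parameter tractable in $k$ on nowhere dense classes, including planar graphs. That argument gives no useful bound on the dependence on $k$.

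Explicit bounds come from tree decompositions [1, 19]. Ashok et al. [1] solve the problem in time $4^k k^{O(t)}n^{O(1)}$ on graphs of treewidth $t$, and they give a kernel of exponential size for trees. A planar graph covered by $k$ balls of radius $r$ has treewidth $O(r\sqrt k)$ [7], and this bound is attained by grids. The resulting running time on planar graphs is $2^{O(k^{3/2}\log k)}n^{O(1)}$. We are not aware of a better bound.

Covering by balls with a prescribed list of radii is the decision version of Non-Uniform $k$-Center [6]. When all radii equal $r$, it is $(k,r)$-Center. On planar graphs, Demaine et al. [7] solve this special case in time $2^{O(r\log r\cdot\sqrt k)}n^{O(1)}$. Marx and Pilipczuk [20] solve it in time $n^{O(\sqrt k)}$ by guessing separators in the Voronoi diagram of a solution. Feldmann and Marx [11] showed that with edge lengths the exponent $\sqrt k$ is optimal under the Exponential Time Hypothesis (ETH). For burning, the first approach suffers from the large radii, and the second is not fixed-parameter tractable.

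### 1.2 Our results

In Section 2, we solve Graph Burning on planar graphs in time $2^{k+O(\sqrt k\log k)}n^{O(1)}$. This matches, up to the lower-order term, the $2^k n^{O(1)}$ time that dynamic programming with fast subset convolution takes on trees. The result is a special case of a theorem for arbitrary lists of radii and positive integer edge lengths. The input graph may be disconnected.

In Section 3, we prove two lower bounds, both for trees. Under ETH, there is no $2^{o(k)}n^{O(1)}$-time algorithm, so the complexity of planar Graph Burning is $2^{\Theta(k)}n^{O(1)}$. We do not know whether the base 2 is optimal. We also rule out a polynomial kernel. In particular, our running time cannot be obtained by first shrinking the graph to $k^{O(1)}$ vertices and then guessing Voronoi separators.

The algorithm works on the large graph instead. A Voronoi separator consists of $O(\sqrt k)$ centers, and naming each of them costs $\log n$ bits. We construct a tree-partition with small bags in which the influence passing through a bag is carried by just two vertices. We add these vertices to a solution as *tokens* that relay the fire. In the refined Voronoi diagram, adjacent cells have their tokens in nearby bags. Once one token of a separator is known, each further token therefore costs only $O(\log k+\log\log n)$ bits.

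The use of Voronoi separators, and the identification of their branching points from a constant number of centers, are due to Marx and Pilipczuk [20]. Dynamic programming along closed curves goes back to Dorn et al. [9]. Our tree-partition follows the recursive scheme of Ding and Oporowski [8]. Related restrictions on planar distances appear in [16, 18]. The new ingredients are the two-vertex property of the partition and the resulting local refinement of a solution.

For standard notions of parameterized complexity, see [10]. A *bond* is an inclusion-minimal nonempty edge cut. The bonds of a connected plane multigraph are the cycles of its dual. We use the following known facts.

- **(F1)** Given a connected planar graph of unweighted diameter $D$, a tree decomposition of width $O(D)$ can be found in polynomial time [12].
- **(F2)** A planar graph without a $g\times g$ grid minor has treewidth $O(g)$ [22].
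- **(F3)** A *carving* of a graph is a binary tree whose leaves are its vertices. Each edge of this tree defines a cut of the graph, and the *width* is the largest size of these cuts. A graph of maximum degree 3 and treewidth $w$ has a carving of width $O(w+1)$ [3]. A 2-connected graph has a minimum-width carving in which all these cuts are bonds [23, (5.1)].

## 2 Positive results

An instance of Ball Cover consists of an $n$-vertex graph $G=(V,E)$ with positive integer edge lengths and radii $\rho_1,\dots,\rho_k\in\{0,\dots,r\}$, where $r\ge2$. It asks for vertices $c_1,\dots,c_k$ with $\bigcup_i N_{\rho_i}[c_i]=V$. Let $k_\rho$ be the multiplicity of $\rho$ in the list, and put $\tau=\prod_\rho(k_\rho+1)$.

**Theorem 2.1.** *Ball Cover on planar graphs can be solved deterministically in time $\tau\cdot(kr)^{O(\sqrt k)}\cdot n^{O(1)}$.*

We first simplify the graph.

**Lemma 2.2.** *A planar instance can be transformed in polynomial time into an equivalent one with the same $k$ and $\tau$, in which the graph is a simple plane triangulation of maximum degree at most 9 and all radii are $O(r^2\log n)$.*

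*Proof.* We may assume that $n\ge3$. We may also assume that $G$ is connected, since adding edges of length $r+1$ changes no relevant ball. Replace each vertex by a balanced binary tree whose leaves take over its edges in their cyclic order. The result is a simple plane graph of maximum degree at most 3.

In each face with boundary walk $v_1\dots v_m$, draw a new cycle $w_1\dots w_m$ and add the edges $v_iw_i$ and $v_{i+1}w_i$. Triangulate the interior of this cycle by a zigzag path of chords. We obtain a simple triangulation of maximum degree at most 9.

For an original vertex $v$, let $X_v$ consist of its tree and all $w_i$ for which $v_i$ is in that tree. Give length 1 to the tree edges and to the edges $v_iw_i$. Each $X_v$ then has diameter at most some $\lambda=O(\log n)$. Put $\mu=(r+1)\lambda+1$. Multiply the original lengths by $\mu$, give every remaining edge length $\mu(r+1)$, and replace each radius $\rho$ by $\mu(\rho+1)-1$.

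Let $x\in X_u$, $y\in X_v$, and $\rho\le r$. If $\operatorname{dist}(u,v)\le\rho$, the new distance between $x$ and $y$ is at most $\mu\rho+(\rho+1)\lambda\le\mu(\rho+1)-1$. Otherwise it is at least $\mu(\rho+1)$. Hence the instances are equivalent. ∎

The factor $\log n$ is harmless. If $\log n\le k^2$, then $(\log n)^{O(\sqrt k)}=k^{O(\sqrt k)}$, and otherwise $(\log n)^{O(\sqrt k)}=n^{o(1)}$. From now on, $G$ is as in Lemma 2.2 and $r$ bounds the new radii.

Any two vertices of a ball are joined by a path with at most $2r$ edges. A yes instance therefore has unweighted diameter less than $k(2r+1)$. We reject all instances violating this bound. By (F1), we may assume that we have a rooted binary tree decomposition of width $t=O(kr)$.

### 2.1 A tree-partition

A *weighted triple* consists of distinct vertices $c_1,c_2,c_3$ and weights $w_1,w_2,w_3\in\{0,\frac13,\frac23,\dots,r+\frac23\}$. Index $i$ *wins* a vertex $u$ if $w_i-\operatorname{dist}(c_i,u)$ is nonnegative and strictly larger than $w_j-\operatorname{dist}(c_j,u)$ for both $j\ne i$. The triple *splits* a set $K$ if each index wins some vertex of $K$. A set $S$ *splits* $K$ if some triple with its vertices in $S$ does.

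**Lemma 2.3.**

1. *If $S$ splits $K$, then $K$ splits $S$.*
2. *A family of pairwise disjoint connected sets, each avoiding $c_1,c_2,c_3$ and split by a fixed triple on these vertices, has at most $12r+2$ members.*

*Proof.* (1) Let $i$ win $u_i\in K$. Give $u_i$ the weight
$$w_i'=r+\tfrac23-\bigl(w_i-\operatorname{dist}(c_i,u_i)\bigr).$$
These are admissible weights, and $w'_j-\operatorname{dist}(u_j,c_j)=r+\frac23-w_j\ge0$. For $i\ne j$, the fact that $i$ wins $u_i$ gives $w'_i-\operatorname{dist}(u_i,c_j)<r+\frac23-w_j$. Thus $j$ wins $c_j$ in the new triple.

(2) If $i$ wins $u$, then by the triangle inequality it wins every vertex on a shortest $c_i$–$u$ path. Such a path has at most $r$ edges. For each set $K$ in the family, choose three such paths, one from each $c_i$ to $K$, and stop them when they first reach $K$. Together they meet at most $3r$ other sets.

Say that two sets *conflict* if one meets a path of the other. Every subgraph of the conflict graph has average degree at most $6r$. If there are more than $2(6r+1)$ sets, a greedy choice therefore gives three sets without conflicts.

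For each $i$, take the union of the three paths from $c_i$ to these sets, without their last vertices. This union is connected, avoids all three sets, and has a neighbor in each. The unions for different $i$ are disjoint because $i$ wins all vertices of the $i$th union. We obtain a $K_{3,3}$ minor, a contradiction. ∎

Consider a rooted tree $\mathcal T$ and a partition of $V$ into nonempty *bags* $B_y$, one for each node $y$. Let $K_y$ be the union of the bags at $y$ and its descendants. Let $S_y$ be the set of vertices of $K_y$ with a neighbor outside $K_y$.

**Lemma 2.4.** *In time $(krn)^{O(1)}$ we can compute such a partition with the following properties, where $p=(kr)^{O(1)}$.*

1. *Each edge has its ends in the same bag or in adjacent bags. In particular, $S_y\subseteq B_y$.*
2. *Each bag has at most $p$ vertices, and each node has at most $p$ children.*
3. *If $z$ is a child of $y$, then $S_y$ does not split $K_z$.*

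*Proof.* We proceed from the root, where $K_y=V$. We maintain that $K_y$ is connected and $|S_y|\le18(t+1)$. To define $B_y$, we mark nodes of the given tree decomposition, whose bags we call *parts* to avoid confusion.

For each vertex of $S_y$, mark a node whose part contains it. At the root of $\mathcal T$, mark one node with a nonempty part instead.

Next consider each of the $(kr)^{O(1)}$ weighted triples on $S_y$ separately. Call a connected subset of $K_y\setminus S_y$ *bad* if the triple splits it. We use the standard packing argument for bounded treewidth [21]. As long as some bad set avoids the parts marked for this triple, mark a lowest node for which the union of the parts in its subtree contains such a set, and record that set. This can be tested by inspecting connected components.

A later recorded set avoids the newly marked part. By the choice of the node, it cannot lie below that node, so it is disjoint from the set just recorded. By Lemma 2.3(2), at most $12r+2$ nodes are marked for the triple.

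Finally, close the marked nodes under lowest common ancestors. This at most doubles their number. Afterwards, every component of the unmarked nodes is adjacent to at most two marked nodes. Let $B_y$ consist of the vertices of $K_y$ in marked parts. Create a child $z$ for every component $K_z$ of $G[K_y\setminus B_y]$.

Since $S_y\subseteq B_y$, all outside neighbors of $K_z$ lie in $B_y$. They belong to at most two marked parts, so the degree bound gives $|S_z|\le 18(t+1)$. We have $|B_y|=(kr)^{O(1)}$, and $y$ has at most $9|B_y|$ children. No $K_z$ is bad for any triple, which proves (3). ∎

We fix this partition for the rest of the section.

### 2.2 Voronoi diagrams

A *token* is a pair $(x,\rho)\in V\times\{0,\dots,r\}$, and its ball is $N_\rho[x]$. It *contains* a token $(y,\sigma)$ if $\operatorname{dist}(x,y)+\sigma\le\rho$. The containment is *strict* if also $\sigma<\rho$. Containment is transitive and implies inclusion of the balls. Fix an order on $V$, and order tokens by increasing radius and then by vertex.

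Given a nonempty set $M$ of tokens, the *owner* of a vertex $v$ is the first token $(x,\rho)\in M$ maximizing $\rho-\operatorname{dist}(x,v)$. The *cell* of a token is the set of vertices it owns. We call $M$ *proper* if every token owns its own vertex.

If $(x,\rho)$ owns $v$, then it owns every vertex on a shortest $v$–$x$ path. The *spoke* of $v$ is the shortest $v$–$x$ path that always moves to the first possible neighbor. For proper $M$, the spokes form a forest $F_M$ with one spanning tree for each cell. We will often use the following observation: *if a subset of $M$ contains the owner of $v$, then $v$ has the same owner and the same spoke with respect to that subset.*

Let $\Gamma_M$ be the graph on $M$ in which two tokens are adjacent if an edge joins their cells. It is the underlying simple graph of the plane multigraph $G/F_M$. Let $D_M$ be the dual of $G/F_M$. Its vertices are the faces of $G$, and we identify its edges with $E\setminus E(F_M)$. It is connected, has maximum degree at most 3, and has $|M|$ faces. An edge is a bridge of $D_M$ exactly when its ends in $G$ have the same owner.

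The *core* of $D_M$ is obtained by repeatedly deleting vertices of degree at most 1. A *branch face* is a face of $G$ that has degree 3 in the core. By Euler's formula, there are $2|M|-4$ branch faces when $|M|\ge2$. The *pieces* of $M$ are the individual branch faces and the components of $D_M$ that remain after deleting them. They partition the faces of $G$ into $O(|M|)$ sets.

**Lemma 2.5.** *Let $Q$ be proper and let $\phi$ be a branch face of $Q$. There is a set $W(\phi)\subseteq Q$ of at most nine tokens, connected in $\Gamma_Q$ and including the owners of the vertices of $\phi$, such that $\phi$ is a branch face of every $M$ with $W(\phi)\subseteq M\subseteq Q$.*

*Proof.* Start with the owners of the vertices of $\phi$. For every $M$ containing them, no side of $\phi$ is in $F_M$. A side whose ends have different owners is not a bridge of $D_M$ and hence lies in its core.

Suppose that both ends of a side $e$ have the same owner $q$. Together with the tree of $q$, the edge $e$ forms a cycle $C$ of $G$. The two components of $D_Q-e$ consist of the faces on the two sides of $C$. Since $e$ is in the core, each component contains a cycle. The edges of these cycles join different cells. Hence each side of $C$ contains a vertex not owned by $q$, and therefore an entire cell adjacent to the cell of $q$. Add the tokens of these two cells to $W(\phi)$.

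With respect to $M$, the cycle $C$ is unchanged and is still owned by $q$. The cells of the two added tokens are connected, so they still lie on opposite sides of $C$. The edges leaving each of them contain a cycle of $D_M$. Thus $e$ is in the core of $D_M$. ∎

A token *touches* a face if it owns one of its vertices. Let $U$ be a union of pieces of $Q$. Write $\delta(U)$ for the set of edges of $D_Q$ leaving $U$. Each of these edges is a side of a branch face. Let $M(U)$ be the union of the sets $W(\phi)$ over all branch faces with a side in $\delta(U)$. Let $A(U)$ be the set of tokens of $Q$ that touch both a face in $U$ and a face outside $U$.

**Lemma 2.6.** *If $\delta(U)\ne\emptyset$, then $U$ is a union of pieces of $M(U)$, and $A(U)\subseteq M(U)$.*

*Proof.* Let $\partial U$ be the set of edges of $G$ incident with exactly one face in $U$. It consists of $\delta(U)$ and some edges of $F_Q$. Every vertex has even degree in $\partial U$, so $\partial U$ meets every cut of $G$ in an even number of edges.

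Let $e\in\partial U$ be an edge of $F_Q$, and let $X$ be the set of vertices whose spokes use $e$. The only edge of $F_Q$ leaving $X$ is $e$. By parity, some edge of $\delta(U)$ has an end in $X$. Thus every forest edge in $\partial U$ lies on the spoke of an end of an edge in $\delta(U)$.

These spokes also belong to $F_{M(U)}$. By Lemma 2.5, every edge of $\delta(U)$ is a side of a branch face of $M(U)$. Consequently, no piece of $M(U)$ crosses $\partial U$, which proves the first claim.

Now let $q\in A(U)$. Its cell is connected, so some edge of $\partial U$ has an end in it. By the preceding argument, some edge of $\delta(U)$ also has an end in it. Hence $q\in M(U)$. ∎

### 2.3 A local refinement of a solution

The *count vector* of a multiset of tokens records how many of them have each radius. It is *feasible* if it is coordinatewise at most $(k_\rho)_\rho$. We check covers by at most two balls by brute force, so we assume that no such cover exists.

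The next lemma is the main structural step. The set $Q$ it provides may be much larger than $k$, but its diagram still has only small grid minors.

**Lemma 2.7.** *For a yes instance, there are a proper set $Q$ of at least three tokens and a subset $Z\subseteq Q$ with a feasible count vector such that the following hold.*

1. *Every vertex lies in the ball of its owner.*
2. *Every token $(x,\sigma)\in Q\setminus Z$ is strictly contained in the owner of some neighbor of $x$.*
3. *Tokens adjacent in $\Gamma_Q$ lie in bags at distance at most 7 in $\mathcal T$.*
4. *Every grid minor of $\Gamma_Q$ has side length $O(\sqrt k)$.*

*Proof.* Fix a solution and put
$$f(v)=\max_i\bigl(\rho_i-\operatorname{dist}(c_i,v)\bigr)\in\{0,\dots,r\}.$$
We always have $f(x)-\operatorname{dist}(x,v)\le f(v)$. Say that $x$ *feeds* $v$ if equality holds. This relation is transitive. If $x$ feeds $v$, then along every shortest $x$–$v$ path each vertex feeds all later ones, and $f$ strictly decreases.

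We identify a vertex $x$ with the token $(x,f(x))$. Let $Z$ be the set of centers $c_i$ with $f(c_i)=\rho_i$. A center attaining the maximum in $f(v)$ belongs to $Z$ and feeds $v$. Thus the balls of $Z$ cover $G$, so $|Z|\ge3$. Its count vector is feasible.

Let $H$ be the subtree of $\mathcal T$ formed by the nodes whose bags meet $Z$ and their ancestors. For each non-root node $z$ of $H$, with parent $y$, define two sets.

- For every $v\in K_z$ that is fed by a vertex of $S_y$, put the first such vertex, in token order, into $\mathrm{In}(z)$.
- For every $v\in S_y$ that is fed by a vertex of $S_z$, put the first such vertex into $\mathrm{Out}(z)$.

*Both sets have size at most two.* Suppose that $\mathrm{In}(z)$ contains $q_1,q_2,q_3$, in this order, chosen for $v_1,v_2,v_3$. Give $q_i$ the weight $f(q_i)+(3-i)/3$. No earlier $q_j$ feeds $v_i$, and all distances are integers, so $i$ wins $v_i$. Hence $S_y$ splits $K_z$, contrary to Lemma 2.4. In the same way, three vertices in $\mathrm{Out}(z)$ would show that $S_z$ splits $S_y$. By Lemma 2.3(1), $S_y$ would then split $S_z\subseteq K_z$, which is again impossible.

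Let $Q$ be the union of $Z$ and all sets $\mathrm{In}(z)$ and $\mathrm{Out}(z)$. The owner of $v$ is the first vertex of $Q$ that feeds $v$. Every other vertex feeding $v$ has a larger $f$-value than $v$ itself, so $Q$ is proper. Property (1) follows from $f\ge0$.

For (2), take a center in $Z$ that feeds $x$, and let $w$ be the neighbor of $x$ on a shortest path from this center. The owner of $w$ feeds $x$ and has radius at least $f(w)>f(x)$. It therefore strictly contains $(x,f(x))$.

For (3), let $x$ own $v$, and let $z$ be a child of $y$ in $H$. We exclude two situations.

- Suppose that $x\notin K_y$ and $v\in K_z$. A shortest $x$–$v$ path contains a vertex $c\in S_y$, which feeds $v$ and satisfies $f(c)<f(x)$. Some $q\in\mathrm{In}(z)$ then feeds $v$ and has $f(q)\le f(c)$.
- Suppose that $x\in K_z\setminus B_z$ and $v\notin K_y$. A shortest $x$–$v$ path contains a vertex $u\in S_z$ and later a vertex $c\in S_y$. Some $q\in\mathrm{Out}(z)$ feeds $c$, hence also $v$, and has $f(q)\le f(u)<f(x)$.

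In both situations $q$ precedes $x$, contradicting the choice of the owner.

Let $\pi(v)$ be the deepest node $y$ of $H$ with $v\in K_y$. For $x\in Q$, this is the node whose bag contains $x$. The path in $H$ from $\pi(x)$ to $\pi(v)$ first ascends and then descends. The second exclusion limits its ascent to two edges, and the first limits its descent to one edge. Thus it has length at most 3. Adjacent vertices have equal or adjacent $\pi$-values, so (3) follows with the bound $3+1+3$.

For (4), call a node of $H$ *special* if it is the root, its bag meets $Z$, or it has at least two children in $H$. There are at most $2k$ special nodes, and $H$ consists of fewer than $2k$ paths joining them. Each edge of $H$ contributes at most four tokens, located in the bags of its ends. A non-special bag contains at most four tokens.

Delete from $\Gamma_Q$ the tokens in bags within distance 7 of a special node. This deletes $O(k)$ tokens. By (3), ordering the remaining tokens along the paths of $H$ shows that the remaining graph has bandwidth, and hence treewidth, at most 31. A $g\times g$ grid minor contains $\lfloor g/32\rfloor^2$ disjoint $32\times32$ grid minors, each of which must use a deleted token. Therefore $g=O(\sqrt k)$. ∎

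Fix a sufficiently large absolute constant $\gamma$. Call a proper set of tokens *compact* if it has at most $\gamma\sqrt k$ members, and these lie in the bags of at most three subtrees of $\mathcal T$, each with at most $\gamma\sqrt k$ nodes.

**Lemma 2.8.** *Let $Q$ be as in Lemma 2.7. There is a rooted binary tree whose leaves are the pieces of $Q$ with the following property. For every non-root node, if $U$ is the union of the pieces below it, then $M(U)$ is compact.*

*Proof.* Let $P$ be the loopless multigraph obtained from $D_Q$ by contracting each piece. Since $|Q|\ge3$, branch faces exist. Every other piece consists of a path in the core together with pendant trees, and exactly two edges leave it. Hence $P$ has maximum degree at most 3.

A $g\times g$ grid minor in $P$ is also a minor of $D_Q$. By planar duality, it gives a $(g-1)\times(g-1)$ grid minor in $\Gamma_Q$. Lemma 2.7(4) and (F2) show that $P$ has treewidth $O(\sqrt k)$.

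We construct the binary tree so that each of its cuts has $O(\sqrt k)$ edges and is a union of at most three bonds of $P$. Root the tree of 2-edge-connected components of $P$, and process the components from the leaves upward.

For each vertex of the current component, first merge it, one at a time, with the already processed subgraphs attached to it by child bridges. The resulting cuts have at most three edges, so each is a union of at most three bonds. If the component has more than one vertex, it has no cut vertex because its maximum degree is at most 3. Merge the sets at its vertices according to a carving from (F3), rooted arbitrarily. (A two-vertex component needs only one merge.) Each resulting cut consists of at most one bond of size $O(\sqrt k)$ and possibly the parent bridge.

Pieces are connected, so a bond of $P$ is a bond of $D_Q$ and hence a cycle of $G/F_Q$. By Lemma 2.5, the sets $W(\phi)$ associated with one bond together form a connected subgraph of $\Gamma_Q$. Thus $M(U)$ is the union of at most three connected sets, each of size $O(\sqrt k)$. Lemma 2.7(3) places each of them in a subtree of $\mathcal T$ with $O(\sqrt k)$ nodes. ∎

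### 2.4 The algorithm

*Proof of Theorem 2.1.* The tree $\mathcal T$ has at most $n$ nodes and maximum degree at most $p+1$. By listing closed walks, we can enumerate its subtrees with at most $\gamma\sqrt k$ nodes in time $n^{O(1)}p^{O(\sqrt k)}$. Each bag supports at most $p(r+1)$ tokens. We can therefore enumerate all compact sets in time $(kr)^{O(\sqrt k)}n^{O(1)}$.

A *state* is a triple $(U,A,B)$ for which there is a compact set $M$ such that $U$ is a nonempty union of pieces of $M$ and $B\subseteq A\subseteq M$. Each $M$ gives $2^{O(\sqrt k)}$ states. The *final state* is $(U,\emptyset,\emptyset)$, where $U$ is the set of all faces. Informally, the tokens in $A$ may be used to cover $U$, and those in $B$ must be paid for or justified by larger tokens.

For each state, in increasing order of $|U|$, we compute a set of feasible count vectors by the following rules. Infeasible vectors are discarded.

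- **Base.** If the balls of $A$ cover all vertices of the faces in $U$, add the count vector of the tokens in $B$ that are not strictly contained in a token of $A$.
- **Merge.** Let $(U_1,A_1,B_1)$ and $(U_2,A_2,B_2)$ be states such that $U$ is the disjoint union of $U_1$ and $U_2$, and
$$A_1\cup A_2\subseteq A\cup B_1\cup B_2,\qquad B\subseteq B_1\cup B_2.$$
Add all sums of a vector of the first state and a vector of the second.

We accept if the final state receives a vector.

*Soundness.* We claim that every vector stored at $(U,A,B)$ is the count vector of a multiset $Y$ of tokens such that

- the balls of $Y\cup A$ cover the vertices of the faces in $U$, and
- every token of $B$ is contained in a token of $Y$ or strictly contained in a token of $A$.

This is immediate for the base rule. For a merge, let $Y$ be the multiset union of $Y_1$ and $Y_2$. We prove the second property for all tokens in $B_1\cup B_2$, by induction on decreasing radius. A token in $B_i$ is contained in a token of $Y_i$ or strictly contained in some $q\in A_i$. In the latter case, either $q\in A$, or $q\in B_1\cup B_2$ and the induction hypothesis applies to $q$. Transitivity finishes the step.

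In particular, each token of $A_1\cup A_2$ is contained in a token of $Y\cup A$, which gives the first property. At the final state, $Y$ covers $G$ with a feasible count vector.

*Completeness.* Take $Q$ and $Z$ from Lemma 2.7 and the binary tree from Lemma 2.8. Give each token of $Q$ a *home*, which is a piece that it touches. For a token $(x,\sigma)\notin Z$, choose a piece with a face incident with the edge $xw$, where $w$ is the neighbor provided by Lemma 2.7(2). Its home is then also touched by a token strictly containing it.

For a node with face set $U$, let $B(U)$ consist of the tokens of $A(U)$ whose homes lie in $U$. By Lemmas 2.6 and 2.8, $(U,A(U),B(U))$ is a state. At the root, it is the final state. We show by induction that it receives the count vector of some subset of the tokens of $Z$ whose homes lie in $U$.

Suppose that $U$ is a single piece. The edges leaving any cell contain a cycle of $D_Q$, and every such cycle passes through a branch face. Every token therefore touches at least two pieces. Hence $A(U)$ consists of all tokens touching $U$, and the base rule applies by Lemma 2.7(1). By the choice of homes, it counts only tokens of $Z$.

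Suppose that $U$ has children $U_1,U_2$. A token in $A(U_1)\cup A(U_2)$ but not in $A(U)$ touches both children and no face outside $U$. Its home lies in one child, so it belongs to $B(U_1)\cup B(U_2)$. A token in $B(U)$ also belongs to $B(U_i)$ for the child containing its home. Thus the merge rule applies. The two children count disjoint subsets of $Z$, so the sum is feasible.

*Running time.* There are $(kr)^{O(\sqrt k)}n^{O(1)}$ triples of states. Each merge takes time $\tau k^{O(1)}$, as follows. Ignore radii with $k_\rho=0$, and encode a count vector $a$ as a mixed-radix integer $\langle a\rangle<\tau$ with radices $k_\rho+1$. Represent it by the monomial $X^{\langle a\rangle}Y^{|a|}$, where $|a|$ is its coordinate sum. Multiply the two polynomials by fast Fourier transform, and keep the monomials that represent feasible vectors. A carry strictly decreases the digit sum, so these are exactly the feasible sums. Together with Lemma 2.2 and the remark after it, this proves the theorem. ∎

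For Graph Burning, we have $\tau=2^k$ and $r\le k+1$.

**Corollary 2.9.** *Graph Burning on planar graphs can be solved in time $2^{k+O(\sqrt k\log k)}n^{O(1)}$.*

If there are only $s$ distinct radii, then $\tau\le(k+1)^s$.

**Corollary 2.10.** *Ball Cover on planar graphs with $O(\sqrt k)$ distinct radii can be solved in time $(kr)^{O(\sqrt k)}n^{O(1)}$.*

Under ETH, the exponent in Corollary 2.10 cannot be replaced by $o(\sqrt k)$, even for one radius. Indeed, after scaling, the instances of Feldmann and Marx [11] have polynomially bounded integer lengths and radius.

## 3 Negative results

We now prove the two lower bounds.

**Theorem 3.1.** *Unless ETH fails, Graph Burning on trees cannot be solved in time $2^{o(k)}n^{O(1)}$.*

**Theorem 3.2.** *Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, Graph Burning on trees has no polynomial kernel parameterized by $k$.*

Both follow from one reduction. For a set $R$ of nonnegative integers, call a forest *$R$-coverable* if it can be covered by balls with pairwise distinct radii from $R$. We first show how to dispose of unwanted radii. Forcing a center by attaching many paths is a device also used in [17].

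**Lemma 3.3.** *Given a forest $F$, an integer $k\ge2$, and $R\subseteq\{0,\dots,k-2\}$, we can construct in time polynomial in $|V(F)|+k$ a tree $T$ such that $\mathsf b(T)\le k$ if and only if $F$ is $R$-coverable.*

*Proof.* An *$x$-spider* consists of a center and $k+1$ pendant paths with $x$ edges each. A 0-spider is a single vertex. Add to $F$ an $x$-spider for every $x\in\{0,\dots,k-2\}\setminus R$. Then take a $(k-1)$-spider and join its center $o$ to one vertex of every other component by a path with $k$ edges.

The ball $N_{k-1}[o]$ covers the last spider and the interiors of the joining paths. Each other spider is covered by the ball of its own radius. This proves the if direction.

Conversely, consider a burning of $T$ with $k$ balls. For $x\ge1$, some ball contains two leaves of the $x$-spider. Its radius is at least $x$, and equality forces it to be centered at the spider's center. In particular, $N_{k-1}[o]$ is used. Every other ball meets at most one of the joined components. Each remaining $x$-spider, including one with $x=0$, thus consumes its own ball of radius at least $x$.

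For every $\theta$, at most $|R\cap[\theta,\infty)|$ balls of radius at least $\theta$ remain for $F$. They can therefore be enlarged to distinct radii in $R$. A center outside the component it serves can be moved to that component's attachment vertex. ∎

Let $\varphi$ be a CNF formula in which each clause has at most three literals, and each variable occurs at most three times and with both signs. Let $m$ be the total number of occurrences. Satisfiability of such formulas is NP-complete by a linear-size reduction from 3-SAT [24]. By the sparsification lemma, ETH excludes time $2^{o(m)}$ [14].

Put $h=2m$ and $R_0=\{h,\dots,2h-1\}$. Number the occurrences $e=0,\dots,m-1$, and put $x_e=h+2e$. For each $e$, create two *forks* $C_e$ and $V_e$, each consisting of a center and two pendant paths with $x_e$ edges. Add the following *check vertices*.

- For each clause, add a vertex and join it to the center of $C_e$ by a path with $x_e+1$ edges, for every occurrence $e$ in the clause.
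- For each pair $e,e'$ of opposite occurrences of a variable, add a vertex and join it to the centers of $V_e$ and $V_{e'}$ by paths with $x_e+1$ and $x_{e'}+1$ edges, respectively.

Every variable has a sign that occurs exactly once, so the resulting graph $F_\varphi$ is a forest. Its components have diameter at most $12h$.

**Lemma 3.4.** *The formula $\varphi$ is satisfiable if and only if $F_\varphi$ is $R_0$-coverable.*

*Proof.* ($\Rightarrow$) Place a ball at the center of each fork. If occurrence $e$ is true, give radius $x_e+1$ to $C_e$ and radius $x_e$ to $V_e$. If it is false, exchange these radii. This covers all forks and the interiors of all joining paths. Every clause has a true occurrence, and every opposite pair has a false one, so the check vertices are covered too.

($\Leftarrow$) Leaves of different forks are at distance more than $4h$, so no ball contains leaves of two forks. There are $h$ forks and $h$ radii. Each fork therefore has exactly one ball containing both of its leaves. The balls of $C_e$ and $V_e$ have radius at least $x_e$. By downward induction on $e$, their radii are $x_e$ and $x_e+1$ in some order.

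The ball of radius $x_e$ is centered at its fork's center and contains no check vertex. The ball of radius $x_e+1$ is centered within distance 1 of its fork's center and contains only check vertices joined to that fork.

Select occurrence $e$ if $C_e$ has radius $x_e+1$. Every clause has a selected occurrence, because its check vertex is covered. Two opposite occurrences cannot both be selected, because their check vertex would be uncovered. Setting the selected literals to true satisfies $\varphi$. ∎

*Proof of Theorem 3.1.* Apply Lemma 3.3 to $F_\varphi$ and $R_0$ with $k=2h+1=4m+1$. The resulting tree has polynomial size. By Lemma 3.4, a $2^{o(k)}n^{O(1)}$-time algorithm would decide $\varphi$ in time $2^{o(m)}$. ∎

*Proof of Theorem 3.2.* We give an OR-cross-composition [4]. Let $\varphi_1,\dots,\varphi_{2^L}$ be formulas as above with the same $m$, where $L\ge1$. We repeat a formula if necessary to reach a power of two. Put $\lambda=12h+2$.

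For each $i$, create a vertex $s_i$ with $h+2$ pendant paths of $\lambda$ edges. Join $s_i$ to each component of $F_{\varphi_i}$ by a path with $\lambda+1$ edges. The resulting tree $T_i$ has depth at most $2\lambda-1$ when rooted at $s_i$. Call its vertices of depth at least $\lambda$ *deep*. These include all of $F_{\varphi_i}$ and the leaves of the pendant paths.

Take a complete binary tree of height $L$ with leaves $s_1,\dots,s_{2^L}$, and replace each of its edges by a path with $\lambda$ edges. Together with the trees $T_i$, this forms a tree $F$. Let
$$R=R_0\cup\{\lambda\}\cup\{(j+2)\lambda-1: 0\le j<L\}.$$
We call the ball of radius $(j+2)\lambda-1$ the *$j$th selector*. We claim that $F$ is $R$-coverable exactly when some $\varphi_i$ is satisfiable.

Suppose that $\varphi_i$ is satisfiable. Cover $F_{\varphi_i}$ with the radii in $R_0$, and cover the rest of $T_i$ by $N_\lambda[s_i]$. For each $j$, place the $j$th selector at the sibling of the height-$j$ ancestor of $s_i$ in the binary tree. It covers everything below that sibling. It also covers the two subdivided edges below their common parent, except possibly $s_i$. Thus all of $F$ is covered.

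Conversely, suppose that $F$ is $R$-coverable. Deep vertices below different height-$j$ nodes are at distance at least $2(j+2)\lambda$. The $j$th selector therefore meets the deep vertices of at most $2^j$ trees $T_i$. Since $\sum_{j<L}2^j<2^L$, there is an $i$ such that no selector contains a deep vertex of $T_i$.

These deep vertices are covered by the other balls, of which there are at most $h+1$. One of them contains the leaves of two pendant paths at $s_i$, so it must be $N_\lambda[s_i]$. This ball misses $F_{\varphi_i}$, which is consequently covered by balls with radii in $R_0$. Each of these meets at most one component of $F_{\varphi_i}$ and can be recentered in that component. By Lemma 3.4, $\varphi_i$ is satisfiable.

Finally, apply Lemma 3.3 with $k=(L+1)\lambda+1=O(mL)$. The construction takes time polynomial in the total input size, and $k$ is polynomial in $m$ and the logarithm of the number of formulas. By [4], a polynomial kernel would imply $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. ∎

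Since trees are planar, Corollary 2.9 and Theorem 3.1 give the following.

**Corollary 3.5.** *Under ETH, the optimal dependence on $k$ for Graph Burning is $2^{\Theta(k)}$ on every class of planar graphs that contains all trees.*

In contrast, Graph Burning on unrestricted graphs is W[2]-hard [17]. Whether single-exponential time is possible on every proper minor-closed class remains open. The treewidth bounds of [13] cover the apex-minor-free case, but our description of separators relies on planar duality.
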